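\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{A Counting Proof of the Non-Obvious Manipulability of Rank-Minimizing Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rank-minimizing mechanisms assign objects so as to make the average reported rank as small as possible. \citet{troyan2024} proved that such a mechanism is not obviously manipulable if it gives every minimizer positive probability. I give a shorter proof of this theorem, for arbitrary capacities. The proof never computes an agent's worst case. It compares truth-telling with a misreport directly, using the fact that $N-1$ agents cannot fill $N$ seats. The same argument covers every non-wasteful mechanism that treats equals equally.
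\end{abstract}

\section{Introduction}

A school district that judges an assignment by how highly students rank their schools may wish to minimize the average rank outright. Mechanisms that do so are called \emph{rank-minimizing (RM)}. They are not strategyproof in general \citep{featherstone2020}, so one would like to know whether their manipulations are at least hard to spot. \citet{troyanmorrill2020} make this precise: a mechanism is \emph{not obviously manipulable (NOM)} if no misreport improves an agent's worst possible outcome or her best possible outcome.

The main theorem of \citet{troyan2024} says that an RM mechanism is NOM if it has \emph{full support}, meaning that ties are broken by a lottery that excludes no minimizer. His proof attaches to each ranking a cutoff, the first position at which cumulative capacity reaches the number of agents. It characterizes the RM allocations when all reports coincide, and shows by an upper and a lower bound that the truthful worst case is the cutoff object. It then compares the cutoff sets of the truth and of the misreport in two cases. A separate profile, built from the capacities, handles the best case.

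This paper proves the same result (Theorem~\ref{thm:main}) by one count. Take any allocation that can arise when agent $i$ is truthful, and any allocation that can arise when all $N$ agents submit her misreport. The second uses $N$ seats, and the other $N-1$ agents cannot hold all of these in the first. One such seat was therefore available to $i$, so it is no better for her than what truth-telling gave her. By symmetry, the misreport may put her in that very seat. The cutoffs, the characterization and the case distinction are not needed. Nor is the separate profile: the best case is settled by letting everyone submit $i$'s true ranking.

The argument also shows how little of the hypothesis is used. It applies to any non-wasteful mechanism that gives all agents the same possible objects when their reports coincide (Proposition~\ref{prop:general}).

\subsection*{Related literature}

RM mechanisms are studied by \citet{featherstone2020}, \citet{nikzad2022} and \citet{ortegaklein2023}, among others. The closest work is \citet{troyan2024}, which contains the only earlier proof of Theorem~\ref{thm:main} that I know of. Three ingredients come from that proof: having the other agents copy the misreport, moving an agent to a vacant seat, and the symmetry between agents with equal reports. My contribution is the count that connects them directly, together with their reuse for the best case. Identical reports are also a familiar device in work on obvious manipulations in cake-cutting \citep{ortegasegal2022,bu2023}.

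\citet{okumura2024} shows that truth-telling is undominated in RM mechanisms satisfying a strengthened form of equal treatment of equals, which is a different incentive property. He also works with the cutoff, and notes in his Lemma~2 that non-wastefulness is enough to keep an agent at or above it. In housing markets, \citet{demoor2026} and \citet{doi2026} derive NOM from individual rationality and efficiency. Proposition~\ref{prop:general} is similar in spirit, but concerns a model without endowments.

\section{Model}

The model is that of \citet{troyan2024}.

\subsection{Preferences and allocations}

Let $I$ be a set of $N\geq1$ agents and $O$ a finite set of objects. Object $o$ has a nonnegative integer \textbf{capacity} $q_o$, thought of as a number of seats, and $\sum_{o}q_o\geq N$. Agent $i$ has a strict ranking $\succ_i$ of $O$, with weak part $\succsim_i$, and may report any strict ranking. The \textbf{rank} of $o$ under $\succ_i$ is $r_i(o)=|\{o':o'\succsim_i o\}|$, so lower ranks are better. A profile of rankings is written $(\succ_i,\succ_{-i})$, and is \textbf{unanimous} if all its rankings are the same.

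An \textbf{allocation} $\alpha$ gives each agent $j$ one object $\alpha_j$, with at most $q_o$ agents receiving each object $o$. It is \textbf{rank-minimizing} at a profile if no allocation has a smaller sum of ranks $\sum_j r_j(\alpha_j)$, or equivalently a smaller average rank, under the rankings in that profile.

\subsection{Mechanisms}

A \textbf{mechanism} $\psi$ maps each reported profile to a lottery over allocations. Say that $\psi$ \textbf{selects} $\alpha$ at a profile if this lottery gives $\alpha$ positive probability. An \textbf{RM mechanism} selects only rank-minimizing allocations. It has \textbf{full support} if, at every profile, it selects all of them.

\subsection{Non-obvious manipulability}

Given $\psi$, the objects that agent $i$ might receive after reporting a ranking $\succ$ form the nonempty set
\[
X_i(\succ)=\{\alpha_i:\ \psi\text{ selects }\alpha\text{ at }(\succ,\succ_{-i})\text{ for some }\succ_{-i}\}.
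\]

\begin{defn}\label{def:nom}
A mechanism is \textbf{not obviously manipulable (NOM)} if, for every agent $i$, true ranking $\succ_i$ and misreport $\succ_i'$,
\begin{enumerate}
\item[(i)] $\max_{o\in X_i(\succ_i)}r_i(o)\leq\max_{o\in X_i(\succ_i')}r_i(o)$, and
\item[(ii)] $\min_{o\in X_i(\succ_i)}r_i(o)\leq\min_{o\in X_i(\succ_i')}r_i(o)$,
\end{enumerate}
where $r_i$ denotes rank under the true ranking $\succ_i$.
\end{defn}

Part (i) compares worst cases and part (ii) compares best cases. This is Definition~1 of \citet{troyan2024}, with the other agents' reports and the outcome of the lottery collected into one set. He credits this extension of NOM to random mechanisms to \citet{demeulemeester2022}.

\section{Results}

\subsection{Full-support RM mechanisms}

\begin{thm}[\citealp{troyan2024}]\label{thm:main}
Every RM mechanism with full support is NOM.
\end{thm}

The proof, given in the appendix, relies on no outside result. It uses rank minimization and full support only to obtain two facts. A truthful agent never prefers a seat that the others leave free, and at a unanimous profile she might receive any object that anyone receives. The count described in the introduction turns these facts into part~(i), and part~(ii) follows from them at once.\footnote{The count also avoids a delicate point. Case~2 of the proof in the arXiv version of \citet{troyan2024} asserts that the set of objects down to the misreport's cutoff cannot be a proper subset of the corresponding truthful set. It can be: take $N=2$, $q_a=1$, $q_b=2$, $a\succ_i b$ and $b\succ_i' a$, so that the sets are $\{b\}$ and $\{a,b\}$. The omission is easily repaired, since such a subset must contain the truthful cutoff object.}

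\subsection{Mechanisms without full support}

The two facts hold for many other mechanisms. Call a mechanism \textbf{non-wasteful} if, in every allocation it selects, no agent reports preferring an object with a vacant seat to her own. It satisfies \textbf{equal treatment of equals (ETE)} if agents with the same report always face the same lottery over objects.

\begin{prop}\label{prop:general}
Let $\psi$ be non-wasteful. Suppose that, at each unanimous profile, the set of objects an agent receives with positive probability is the same for all agents. Then $\psi$ is NOM. In particular, every non-wasteful mechanism satisfying ETE is NOM, and so is every RM mechanism satisfying ETE.
\end{prop}

\citet{troyan2024} exhibits obviously manipulable RM mechanisms and remarks that they violate ETE. By Proposition~\ref{prop:general}, any such example must do so, and must do so at a unanimous profile.

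The proposition also answers his concern that implementing full support calls for finding all rank-minimizing allocations. For NOM, finding one is enough. Relabel the agents uniformly at random, and then run any deterministic algorithm that returns a rank-minimizing allocation. At a unanimous profile the algorithm's input does not depend on the relabeling, so all agents face the same lottery, and the proposition applies.

\section{Conclusion}

Full-support RM mechanisms are NOM because they waste no seats and because an agent cannot escape the fate of others who copy her report. A single count turns these two properties into the theorem. Tie-breaking matters to the argument only at unanimous profiles, which also shows the limits of the guarantee: once those profiles are treated symmetrically, NOM places no restriction on how an RM mechanism breaks ties elsewhere.

\section*{Appendix: Proofs}

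\subsection*{Proof of Theorem \ref{thm:main}}

Let $\psi$ be an RM mechanism with full support. Fix an agent $i$ with true ranking $\succ_i$ and a misreport $\succ_i'$. There are two facts to record.

\begin{enumerate}
\item[(a)] \emph{If $\psi$ selects $\alpha$ when $i$ reports $\succ_i$, and fewer than $q_o$ of the other agents receive $o$ in $\alpha$, then $\alpha_i\succsim_i o$.} Otherwise, moving $i$ to $o$ would be feasible and would lower the sum of ranks.

\item[(b)] \emph{If $\psi$ selects $\beta$ when all agents report the same ranking $\succ$, then $\beta_j\in X_i(\succ)$ for every agent $j$.} Indeed, exchanging the objects of $i$ and $j$ preserves the sum of ranks, so by full support the resulting allocation is selected too.
\end{enumerate}

\noindent\textbf{Part (i).} Let $\alpha$ be any allocation selected at a profile where $i$ reports $\succ_i$, and let $\beta$ be selected when all agents report $\succ_i'$. Since $\beta$ places $N$ agents and $\alpha$ places only $N-1$ agents other than $i$, some object $o$ satisfies
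\[
|\{j\neq i:\alpha_j=o\}|\;<\;|\{j:\beta_j=o\}|\;\leq\;q_o .
\]
By (a), $\alpha_i\succsim_i o$. The strict inequality shows that $\beta$ gives $o$ to someone, so $o\in X_i(\succ_i')$ by (b). Thus every possible outcome of truth-telling is at least as good as some possible outcome of the misreport, which is (i).

\medskip

\noindent\textbf{Part (ii).} Let $o$ be $i$'s favorite among the objects with positive capacity, and let $\beta$ be selected when all agents report $\succ_i$. Someone receives $o$ in $\beta$: if no other agent does, then $i$ does, by (a). Hence $o\in X_i(\succ_i)$ by (b). No report can give $i$ a better object than $o$, which proves (ii). \hfill$\blacksquare$

\subsection*{Proof of Proposition \ref{prop:general}}

Parts (i) and (ii) above use only (a) and (b), so it suffices to check these. If (a) failed, $i$ would prefer $o$ to $\alpha_i$ while $o$ had a vacant seat, contrary to non-wastefulness. In (b), agent $j$ receives $\beta_j$ with positive probability at a unanimous profile, so by hypothesis $i$ does too.

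For the last sentence of the proposition, ETE gives all agents the same lottery at a unanimous profile. RM mechanisms are non-wasteful because moving an agent to a vacant seat that she ranks higher lowers the sum of ranks. \hfill$\blacksquare$

\end{document}
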